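# The Frobenius homomorphism for SLₙ-skein modules of arbitrary 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lê and Wang constructed a Frobenius homomorphism for the stated $\mathrm{SL}_n$-skein module of a 3-manifold with a boundary marking on every component. They described it on knots when $[n]_\omega!\ne0$. We extend it to all oriented 3-manifolds, including closed manifolds and thickened closed surfaces. The extension exists if and only if $[\lfloor n/2\rfloor]_\omega!\neq0$. Over $\mathbb C$, the same condition is necessary and sufficient for the Lê–Sikora conjecture on the injectivity of cutting maps. If the target is replaced by the skein module of tilting modules, a Frobenius map exists at every root of unity.

## 1. Introduction

Fix $n\ge2$ and put $m=\lfloor n/2\rfloor$. Let $R$ be a commutative $\mathbb Z[\hat q^{\pm1}]$-algebra, and put $q=\hat q^{2n^2}$ and $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$.

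We write $\mathscr S(M,\mathcal N;R)$ for the stated $\mathrm{SL}_n$-skein module of a marked 3-manifold [LS], with the conventions of [KLW]. For $\mathcal N=\emptyset$ it is Sikora's skein module $\mathscr S(M;R)$ [Si]. We write $\mathscr S_{\hat\xi}$ when $R=\mathbb C$ and $\hat q=\hat\xi$. A manifold is *essentially marked* if every component meets $\mathcal N$.

Let $\hat\omega\in\mathbb C$ be a root of unity, and set
$$\omega=\hat\omega^{2n^2},\qquad N=\operatorname{ord}(\omega^2),\qquad \hat\eta=\hat\omega^{N^2},\qquad \eta=\omega^{N^2}.$$
Let $e_k$ be the elementary symmetric polynomials. Define integer polynomials $P_k$ by
$$e_k(t_1^N,\dots,t_n^N)=P_k(e_1,\dots,e_{n-1})\qquad\text{when } t_1\cdots t_n=1.$$

### Previous results

Bonahon and Higgins [BH] conjectured that threading $P_1$ along links defines a Frobenius homomorphism of skein modules. To my knowledge, the best previous results are the following.

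* For $n=2$ the homomorphism exists for all $M$ (Bonahon–Wong [BW]; see also [BL]).
* For $n=3$ it exists for all $M$ when the order of the root of unity is prime to 6 (Higgins [Hi2]).
* For general $n$, Kim, Lê and Wang [KLW], extending [W1], construct $\Phi:\mathscr S_{\hat\eta}(M,\mathcal N)\to\mathscr S_{\hat\omega}(M,\mathcal N)$ for essentially marked manifolds. They prove the threading formula when $[n]_\omega!\ne0$, and remark that $[n-2]_\omega!\neq0$ suffices.

For surfaces without boundary, [KLW] obtains a map only between quotients, the *projected* skein algebras. Later work also uses these quotients [W3, HW]. The quotients are unnecessary if cutting maps are injective, as Lê and Sikora conjectured [LS, Conjecture 7.12]. For surfaces without boundary, that conjecture was known for $n=2$ [Lê], for $n=3$ [Hi1], at $q=1$ [W2], and for generic $q$ [BFR].

### New results

Let $J$ be the solid torus, viewed as a thickened annulus. When $[m]!$ is invertible, define $\mathbf e_1,\dots,\mathbf e_{n-1}\in\mathscr S(J)$ as follows. For $k\le m$, $\mathbf e_k$ is the closure of the antisymmetrizing idempotent on $k$ strands. For $k>m$, it is the closure of the antisymmetrizing idempotent on $n-k$ strands with the opposite orientation. Put $\mathbf p_k=P_k(\mathbf e_1,\dots,\mathbf e_{n-1})$.

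**Theorem A.** *The Frobenius maps of [KLW] extend to linear maps*
$$\Phi:\mathscr S_{\hat\eta}(M,\mathcal N)\to\mathscr S_{\hat\omega}(M,\mathcal N),$$
*defined for all marked 3-manifolds (allowing $\mathcal N=\emptyset$ and $\partial M=\emptyset$) and commuting with embeddings, if and only if*
$$[m]_\omega!\neq0,\qquad\text{that is,}\qquad N=1\ \text{ or }\ 2N>n. \tag{$*$}$$
*When $(*)$ holds, the extension is unique and has these properties.*

1. *On a stated framed tangle, $\Phi$ replaces each arc by $N$ parallel copies and threads $\mathbf p_1$ along each knot. It sends a knot threaded by $\mathbf e_k$ to the same knot threaded by $\mathbf p_k$.*
2. *$\Phi$ commutes with cutting maps.*
3. *For every surface, $\Phi$ is an algebra homomorphism. It is injective if the surface is connected and not closed.*
4. *For a triangulated surface, the quantum trace intertwines $\Phi$ with the map $x_v\mapsto x_v^N$ of quantum tori.*

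**Theorem B.** *Let $H$ be a handlebody with a nonempty marking $\mathcal N$, and let $\iota:\mathscr S(H;R)\to\mathscr S(H,\mathcal N;R)$ be the natural map.*

1. *If $[m]!$ is invertible in $R$, then $\iota$ is injective.*
2. *If $R=\mathbb C$, $[m]!=0$ and $H$ has positive genus, then $\iota$ is not injective.*

*In particular, over $\mathbb C$ the Lê–Sikora conjecture holds exactly when $[m]!\ne0$.*

Thus under $(*)$ the projected skein algebras equal the skein algebras. Theorem A also proves Conjecture 1 of [KLW]. The smallest counterexample in Theorem B has $n=4$ and $q=\sqrt{-1}$.

The excluded roots of unity can be recovered by changing the target. For a linear ribbon category $\mathcal A$, let $\mathrm{Sk}_{\mathcal A}(M)$ be the span of $\mathcal A$-coloured ribbon graphs in $M$, modulo the relations given by evaluation in embedded cubes.

**Theorem C.** *Let $\mathcal T$ be the category of tilting modules of the quantum group in question. The following maps exist for all oriented 3-manifolds $M$ and commute with embeddings.*

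1. *For $\mathrm{SL}_n$ and every root of unity $\hat\omega$, a map $\mathscr S_{\hat\eta}(M)\to\mathrm{Sk}_{\mathcal T}(M)$ that threads $P_1(\Lambda^1,\dots,\Lambda^{n-1})$ along each component of a link. Here $\Lambda^k$ is the $k$-th quantum exterior power.*
2. *For a simply connected simple group $G$ and $q$ of order $\ell$ prime to $6|Z(G)|$, a map $\mathrm{Sk}_{\operatorname{Rep}G}(M)\to\mathrm{Sk}_{\mathcal T}(M)$ that applies the $\ell$-th Adams operation to the character of each colour of a link. Here fractional powers of $q$ are chosen among the $\ell$-th roots of unity.*

We do not decide whether $\Phi$ is injective for closed surfaces, or whether the Lê–Sikora conjecture holds over $\mathbb Z[\hat q^{\pm1}]$ itself.

The main work is Theorem B(1). Section 3 compares webs with intertwiners while inverting only $[m]!$; Poudel [Po] compared Sikora's webs with those of [CKM] after inverting $[n]!$. Section 4 uses Ringel duality in place of semisimplicity, in the spirit of Donkin's work on matrix invariants [D1]. The passage from handlebodies to all manifolds follows the method of [Hi2, §4.9] and [KLW, §6].

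## 2. Quoted results

### Skein theory

The relations in the interior of a manifold are:

* **(S1)** $q^{1/n}X_+-q^{-1/n}X_-=(q-q^{-1})\,\mathrm{id}$, where $X_\pm$ are the two crossings.
* **(S2)** A positive kink equals $(-1)^{n-1}q^{n-1/n}$.
* **(S3)** A trivial loop equals $(-1)^{n-1}[n]$.
* **(S4)** An $n$-valent sink next to an $n$-valent source equals $(-q)^{\binom n2}y_n$, with $y_n$ as below.

By (S1), the elements $b_i=q^{1/n}X_+$ on strands $i,i+1$ satisfy the relations of the Hecke algebra $\mathsf H_r$, with $(b_i-q)(b_i+q^{-1})=0$. Let $b_\sigma$ denote its standard basis, and put
$$y_j=\sum_{\sigma\in\mathfrak S_j}(-q)^{-\ell(\sigma)}b_\sigma,\qquad c_j=q^{-\binom j2}[j]!.$$
Then $b_iy_j=y_jb_i=-q^{-1}y_j$ for $i<j$, and $y_j^2=c_jy_j$. When $c_j$ is invertible, $f_j=y_j/c_j$ is the antisymmetrizing idempotent.

Every skein module is spanned by stated tangles, and by links if $\mathcal N=\emptyset$. We use four further facts.

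**(K1)** [LS; KLW, §5] Cutting along a properly embedded disc gives a linear map, which sends a web to the sum of the cut webs over all states. The skein algebra of the bigon is the Hopf algebra $\mathcal O=\mathcal O_q(\mathrm{SL}_n)$, which is free over $R$. The left-to-right arc with states $i,j$ is the generator $u_{ij}$. The product is stacking and the coproduct is cutting. The counit $\varepsilon$ takes the value $\delta_{ij}$ on this arc and on its reverse.

**(K2)** [KLW, proof of Theorem 8.2] Let $\Theta:\mathscr S(J)\to\mathcal O$ be the algebra map given by cutting the annulus into a bigon. Let $\iota:\mathscr S(J)\to\mathscr S(J,\beta)$ add one marking. Then
$$\Theta'\iota=\jmath\,\Theta,$$
where $\Theta'$ and $\jmath$ are injective maps into the skein algebra of the triangle. The map $\Theta'$ is a cutting map, and $\jmath$ is induced by an embedding.

More generally, cutting along an ideal arc is injective for a connected surface with boundary. For a connected punctured surface without boundary, its kernel equals the kernel of adding one marking [LS; KLW, §8.6]. So the last sentence of Theorem B follows from its two parts.

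**(K3)** [KLW, Theorem 6.1] For every $\hat\omega$ and every essentially marked manifold, there is a unique linear map $\Phi$ that sends each union of stated arcs to its $N$-fold parallel. It commutes with embeddings, cutting maps and quantum traces, and it is injective for surfaces. For the bigon it is the Hopf embedding $\Phi^{\mathcal O}:u_{ij}\mapsto u_{ij}^N$, which preserves the co-$R$-form [KLW, Lemma 6.6].

**(K4)** [KLW, Theorem 4.10] Let $D_k\in\mathcal O$ be the sum of the principal quantum minors of size $k$. For every $\hat\omega$ we have $\Phi^{\mathcal O}(D_k)=P_k(D_1,\dots,D_{n-1})$.

### Representation theory

Let $R=\Bbbk$ be any field, and let $\mathcal C$ be the category of finite-dimensional $\mathcal O$-comodules. Let $V$ be the standard comodule, with coaction $v_j\mapsto\sum_i v_i\otimes u_{ij}$. The Hecke algebra $\mathsf H_r$ acts on $V^{\otimes r}$ through
$$b(v_i\otimes v_j)=q^{\delta_{ij}}v_j\otimes v_i+\delta_{i<j}(q-q^{-1})\,v_i\otimes v_j. \tag{1}$$

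**(R1)** [PW, D2, Pa] Let $\pi$ be a finite saturated set of dominant weights. The comodules whose dominant weights lie in $\pi$ form the module category $\mathcal C(\pi)$ of a quasi-hereditary quotient $S(\pi)$ of the dual algebra $\mathcal O^*$. Its standard modules are the Weyl modules. Tilting modules are closed under sums, summands, tensor products and duals. The indecomposable tilting module $T(\lambda)$ is a summand of every tilting module of highest weight $\lambda$. If $0\in\pi$, then $\operatorname{Ext}^{>0}_{\mathcal C(\pi)}(\Bbbk,T)=0$ for every tilting module $T$ in $\mathcal C(\pi)$.

**(R2)** [Ri, Mi] Call a tilting module $T\in\mathcal C(\pi)$ *full* if every $T(\lambda)$ with $\lambda\in\pi$ is a summand of it. In that case $E=\operatorname{End}_{\mathcal C}(T)$ has finite global dimension, and
$$\operatorname{End}_E(T)=S(\pi),\qquad \operatorname{Ext}_E^{>0}(T,T)=0.$$

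**(R3)** For $0\le j\le n$, the comodule $\Lambda^j=y_jV^{\otimes j}$ is simple and tilting, with highest weight $(1^j,0^{n-j})$ and dual $\Lambda^{n-j}$. Its diagonal matrix coefficients sum to $D_j$ [PW, D2]. The action of $\mathsf H_r$ on $V^{\otimes r}$ is faithful for $r\le n$. For $r>n$ its kernel is the ideal generated by $y_{n+1}$ [Ha].

**(R4)** Let $\Lambda^\mu=\Lambda^{\mu_1}\otimes\dots\otimes\Lambda^{\mu_l}\subset V^{\otimes s}$, where $s=\sum\mu_i$. Every morphism $\Lambda^\mu\to V^{\otimes s}$ is the restriction of an element of $\mathsf H_s$. Every morphism $V^{\otimes s}\to\Lambda^\mu$ is an element of $\mathsf H_s$ followed by $y_{\mu_1}\otimes\dots\otimes y_{\mu_l}$. This is the fullness assertion of [Br, Theorem 4], expressed in the double coset basis of that paper.

The sources often treat quantum $\mathrm{GL}_n$. Polynomial modules of a fixed degree have the same morphisms over $\mathrm{GL}_n$ and over $\mathrm{SL}_n$.

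## 3. Webs in a cube

View the thickened bigon as a cube with one vertical marking on its left face and one on its right face. Define an $R$-linear category $\mathcal W$ whose objects are words in $+$ and $-$, where $+$ means left-to-right. A morphism $x\to x'$ is a linear combination of unstated webs, modulo (S1)–(S4), whose ends read $x$ on the right and $x'$ on the left. Composition is concatenation, and the tensor product is stacking. A quarter turn of the framing near the two faces identifies $\mathcal W$ with the usual ribbon category of webs.

Let $\nu:\emptyset\to +^n$ and $\nu':+^n\to\emptyset$ be the two vertices. Then (S4) reads $\nu\nu'=(-q)^{\binom n2}y_n$.

For a morphism $w$, let $w_{\mathbf{ij}}\in\mathcal O$ be $w$ with states $\mathbf i$ on the left and $\mathbf j$ on the right. Define the matrices
$$F(w)=\big(\varepsilon(w_{\mathbf{ij}})\big),\qquad u^x=\big((1_x)_{\mathbf{ij}}\big).$$
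By (K1), $F$ preserves composition and tensor products, and $u^x$ is the coefficient matrix of a comodule $F(x)$. Cutting $w:x\to x'$ near either face and applying the counit gives
$$(w_{\mathbf{ij}})=u^{x'}F(w)=F(w)\,u^x. \tag{2}$$
So $F$ is a monoidal functor to comodules, with $F(+)=V$ and $F(-)\cong V^*$. It is the Reshetikhin–Turaev functor of [LS]. By the boundary crossing relation, it sends $b_i$ to the operator (1).

**Lemma 3.1.**

1. *The map $\mathsf H_r\to\operatorname{End}_{\mathcal W}(+^r)$ is onto.*
2. *For any words $x,x'$ there is a linear bijection $\operatorname{Hom}_{\mathcal W}(x,x')\cong\operatorname{Hom}_{\mathcal W}(+^r,+^s)$, for some $r,s$, which $F$ intertwines with a bijection of the corresponding spaces of comodule maps. If $x=x'$, then $r=s=|x|$.*

*Proof.* (1) A web in $\operatorname{End}(+^r)$ has equally many sinks and sources. Remove them in pairs by (S4). The usual descending-diagram algorithm, using (S1)–(S3), reduces the resulting tangles to permutation braids.

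(2) Reorder the letters by the braiding, and move each letter $-$ to the other side by duality. These operations and their inverses consist of tensoring with identities and composing with fixed webs. Hence $F$ respects them. ∎

For the rest of this section, $R=\Bbbk$ is a field in which $[m]!\neq0$.

**Lemma 3.2.** *In $\mathcal W$ we have $y_{n+1}=0$.*

*Proof.* Put $p=m+1$ and $a=n-p$. Then $0\le a\le m$ and $2a+1\le n$. We will factor $y_{n+1}$ through a word of length $2a+1$.

*Step 1: factoring $y_p$.* We have
$$y_j=y_{j-1}\sum_{i=0}^{j-1}(-q)^{-i}b_{j-1}b_{j-2}\cdots b_{j-i}.$$
By (S2) and (S3), closing the last strand of $y_j$ therefore gives
$$(-1)^{n-1}\Big([n]-\sum_{i=1}^{j-1}q^{n+1-2i}\Big)y_{j-1}=(-1)^{n-1}q^{1-j}[n-j+1]\,y_{j-1}.$$
So closing the last $a$ strands of $y_n$ gives $[a]!\,y_p$, up to a sign and a power of $q$.

Bend the last $a$ legs of $\nu$ and of $\nu'$ to obtain $\alpha_0:-^a\to+^p$ and $\beta_0:+^p\to-^a$. Let $e\in\operatorname{End}(-^a)$ be the idempotent dual to $f_a$. Then $\alpha_0e\beta_0$ is obtained by closing the last $a$ strands of
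$$\nu\nu'(1\otimes f_a)=(-q)^{\binom n2}y_n.$$
It is therefore $y_p$ times a nonzero scalar. Rescaling $\alpha_0e$ and $e\beta_0$ gives morphisms $\alpha,\beta$ with
$$\alpha=\alpha e,\qquad\beta=e\beta,\qquad\alpha\beta=y_p.$$

The image of $F(e)$ is the simple comodule $(\Lambda^a)^*$. Also $F(y_p)\ne0$, because $p\le n$. Hence $F(\alpha)$ is injective on the image of $F(e)$, and $F(\beta)$ maps onto that image.

*Step 2: double cosets.* We claim that, for some $h\in\mathsf H_{n+1}$,
$$y_{n+1}=(y_p\otimes1)\,h\,(y_p\otimes1)+y_p\otimes y_{a+1}. \tag{3}$$
Let $d$ be the shortest element of a double coset $\mathfrak S_pd\,\mathfrak S_p\subset\mathfrak S_{n+1}$. Put $j=|\{1,\dots,p\}\cap d^{-1}\{1,\dots,p\}|$. Then $\mathfrak S_p\cap d^{-1}\mathfrak S_pd$ is a standard parabolic subgroup isomorphic to $\mathfrak S_j$. Each of its Hecke generators acts on $y_pb_d$ from the right by $-q^{-1}$. Factoring the second $y_p$ below along the cosets of this subgroup gives
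$$(-q)^{-\ell(d)}y_p\,b_d\,y_p=c_j\sum_{\sigma\in\mathfrak S_pd\,\mathfrak S_p}(-q)^{-\ell(\sigma)}b_\sigma .$$
If $j<p$, then $j\le m$ and $c_j\neq0$. So the part of $y_{n+1}$ supported on this double coset lies in $y_p\mathsf H_{n+1}y_p$. The permutations with $j=p$ form the subgroup $\mathfrak S_p\times\mathfrak S_{a+1}$, which contributes $y_p\otimes y_{a+1}$. This proves (3).

*Step 3.* By (3), we have $y_{n+1}=(\alpha\otimes1)\,z\,(\beta\otimes1)$, where
$$z=(\beta\otimes1)\,h\,(\alpha\otimes1)+e\otimes y_{a+1}\in\operatorname{End}(-^a+^{a+1}).$$
Note that $z=(e\otimes1)z(e\otimes1)$. Since $F(y_{n+1})=0$, the last assertion of Step 1 gives $F(z)=0$. The word $-^a+^{a+1}$ has length at most $n$. By Lemma 3.1 and (R3), $F$ is injective on its endomorphisms. Thus $z=0$, and so $y_{n+1}=0$. ∎

**Proposition 3.3.** *The functor $F:\mathcal W\to\mathcal C$ is full, and it is bijective on every endomorphism algebra.*

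*Proof.* By Lemma 3.1(2), it suffices to treat $\operatorname{Hom}(+^r,+^s)$. Injectivity for $r=s$ follows from Lemma 3.1(1), Lemma 3.2 and (R3).

It remains to prove fullness. If $r\not\equiv s\pmod n$, then $V^{\otimes r}$ and $V^{\otimes s}$ have no common weight, so there are no nonzero maps between them.

Suppose $s=r+dn$ with $d\ge0$, and put $\mu=(1^r,n^d)$. By (S4), $F(1\otimes\nu^{\otimes d})$ identifies $V^{\otimes r}$ with $\Lambda^\mu\subset V^{\otimes s}$. Under this identification, $F(1\otimes\nu'^{\otimes d})$ is a nonzero multiple of $1\otimes y_n^{\otimes d}$. By (R4), all maps in either direction between $V^{\otimes r}$ and $V^{\otimes s}$ come from $\mathcal W$. ∎

## 4. Traces on tilting modules

For a bimodule $Q$ over an algebra $B$, let $[B,Q]$ be the span of the elements $bf-fb$.

**Proposition 4.1.** *Let $\Bbbk$ be a perfect field, let $T\in\mathcal C(\pi)$ be a full tilting module, and let $g\ge0$. Put $Y=T^{\otimes g}$ and $B=\operatorname{End}_{\mathcal C}(T)^{\otimes g}$. Suppose that $f\in\operatorname{End}_{\mathcal C}(Y)$ satisfies*
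$$\operatorname{tr}\big(f\circ(s_1\otimes\dots\otimes s_g)\big)=0\qquad\text{for all }s_1,\dots,s_g\in\mathcal O^*,$$
*where $\operatorname{tr}$ is the ordinary trace. Then $f\in[B,\operatorname{End}_{\mathcal C}(Y)]$.*

*Proof.* Let $Q=\operatorname{End}_\Bbbk(Y)=Y\otimes Y^*$. This is a tilting module whose invariants are $Q^{\rm inv}=\operatorname{End}_{\mathcal C}(Y)$. The left and right actions of $B$ on $Q$ are by comodule maps.

By (R2), the algebra $E=\operatorname{End}_{\mathcal C}(T)$ has finite global dimension. Since $\Bbbk$ is perfect, $E$ has a finite resolution by finitely generated projective bimodules. Its $g$-th tensor power is such a resolution $L_\bullet$ of $B$. Put
$$C_\bullet=L_\bullet\otimes_{B\otimes B^{\rm op}}Q .$$
Each $C_i$ is a summand of a finite sum of copies of $Q$. Hence $C_i$ is tilting, and $C_i^{\rm inv}=L_i\otimes_{B\otimes B^{\rm op}}Q^{\rm inv}$.

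The trace form identifies the bimodule $Q$ with its linear dual. So the dual of $C_\bullet$ is $\operatorname{Hom}_{B\otimes B^{\rm op}}(L_\bullet,Q)$, whose cohomology is $\operatorname{Ext}^*_B(Y,Y)$. By (R2) and the Künneth formula, this is $S(\pi)^{\otimes g}$ in degree zero and vanishes in other degrees. We draw two conclusions.

First, the annihilator of $[B,Q]$ under the trace form is $S(\pi)^{\otimes g}$. The hypothesis therefore says that $f\in[B,Q]$.

Second, there is a finite exact sequence of comodules
$$0\to C_l\to\dots\to C_0\to Q/[B,Q]\to0 .$$
Work in a category $\mathcal C(\pi')$ that contains $Q$ and $\Bbbk$. By (R1), $\operatorname{Ext}^{>0}(\Bbbk,C_i)=0$ for all $i$. By descending induction, the same vanishing holds for the image of each differential. So the sequence stays exact on taking invariants, and
$$Q^{\rm inv}/[B,Q^{\rm inv}]\cong(Q/[B,Q])^{\rm inv}\subset Q/[B,Q].$$
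Since $f$ maps to zero on the right, $f\in[B,Q^{\rm inv}]$. ∎

## 5. Proof of Theorem B(1)

**A model for $H$.** Let $g$ be the genus of $H$. Start with the cube of Section 3. Choose disjoint subintervals $\beta_1^L,\dots,\beta^L_g$ of its left marking and $\beta_1^R,\dots,\beta_g^R$ of its right marking, numbered from top to bottom.

Attach $g$ further cubes as oriented 1-handles. The left face of the $i$-th cube is glued to a small disc about $\beta_i^R$, and its right face to a small disc about $\beta_i^L$, matching the markings. The result is $H$. Since $\partial H$ is connected, we may isotope $\mathcal N$ to a union of further subintervals of the left marking.

Cut $H$ along the $2g$ gluing discs. Regard the central piece as embedded in the thickened bigon, and apply $\varepsilon$ to it. By (K1), this defines a linear map
$$\operatorname{hol}:\mathscr S(H,\mathcal N;R)\to\mathcal O^{\otimes g}.$$

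**Closures.** For a tuple of words $\mathbf x=(x_1,\dots,x_g)$, we also write $\mathbf x$ for $x_1\otimes\dots\otimes x_g$. Given $w\in\operatorname{End}_{\mathcal W}(\mathbf x)$, define $\operatorname{cl}(w)\in\mathscr S(H;R)$ by placing $w$ in the central cube and $1_{x_i}$ in the $i$-th handle. By general position, every web in the unmarked manifold $H$ is isotopic to such a closure.

The cutting formula gives
$$\operatorname{hol}\iota\operatorname{cl}(w)=\sum_{\mathbf i,\mathbf j} F(w)_{\mathbf{ij}}\;u^{x_1}_{\mathbf j_1\mathbf i_1}\otimes\dots\otimes u^{x_g}_{\mathbf j_g\mathbf i_g}.$$
Equivalently, for $s_1,\dots,s_g\in\mathcal O^*$,
$$\big\langle\operatorname{hol}\iota\operatorname{cl}(w),\,s_1\otimes\dots\otimes s_g\big\rangle=\operatorname{tr}\big(F(w)\circ(s_1\otimes\dots\otimes s_g)\big). \tag{4}$$

Let $\phi=\phi_1\otimes\dots\otimes\phi_g$ with $\phi_i:x_i\to x_i'$, and let $h:\mathbf x'\to\mathbf x$ be any morphism. Sliding each $\phi_i$ through its handle shows that $\operatorname{cl}(\phi h)=\operatorname{cl}(h\phi)$.

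Fix $r\geq 0$. Using only tuples of words of length at most $r$, define
$$Z_r=\Big(\bigoplus_{\mathbf x}\operatorname{End}_{\mathcal W}(\mathbf x)\Big)\Big/\operatorname{span}\{\phi h-h\phi\}.$$
The images of the maps $\operatorname{cl}:Z_r\to\mathscr S(H;R)$ exhaust $\mathscr S(H;R)$. It therefore suffices to prove that
$$\kappa_r=\operatorname{hol}\circ\,\iota\circ\operatorname{cl}:Z_r\to\mathcal O^{\otimes g}$$
is injective for every $r$.

**Perfect fields.** Suppose that $R$ is a perfect field. Let $T=\bigoplus_{|x|\le r}F(x)$, a tilting module. Its weights are the classes in $\mathbb Z^n/\mathbb Z(1,\dots,1)$ of the vectors with $\sum|\lambda_i|\le r$. These are also the weights of a finite-dimensional $\mathfrak{sl}_n(\mathbb C)$-module, so the set $\pi$ of dominant ones is saturated.

We check that $T$ is full. Represent $\lambda\in\pi$ by $\lambda_1\ge\dots\ge\lambda_n$ with $\lambda_{m+1}=0$. Since $\lambda_{m+1}$ is a median, this representative minimizes $\sum|\lambda_i|$. Hence $\sum|\lambda_i|\le r$. The tilting module
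$$\bigotimes_{1\le j\le m}(\Lambda^j)^{\otimes(\lambda_j-\lambda_{j+1})}\ \otimes\bigotimes_{m<j<n}\big((\Lambda^{n-j})^*\big)^{\otimes(\lambda_j-\lambda_{j+1})}$$
has highest weight $\lambda$. Only exterior powers of degree at most $m$ occur in it. So the idempotents $f_j$ and their duals exhibit it as a summand of $F(x)$, for a word $x$ of length $\sum|\lambda_i|$. Thus $T(\lambda)$ is a summand of $T$.

Take $Y=T^{\otimes g}=\bigoplus_{\mathbf x}F(\mathbf x)$ and $B$ as in Proposition 4.1. By Proposition 3.3, we can define a map using diagonal blocks:
$$\sigma:\operatorname{End}_{\mathcal C}(Y)\to Z_r,\qquad f\mapsto\sum_{\mathbf x}F^{-1}(f_{\mathbf{xx}}).$$
Since $F$ is full, $B$ is spanned by blocks $F(\phi)$ with $\phi$ as above, and $\operatorname{End}_{\mathcal C}(Y)$ is spanned by blocks $F(h)$. The commutator of two such blocks is sent by $\sigma$ to $\phi h-h\phi$ if they go in opposite directions between the same two tuples. Otherwise it is sent to zero. So $\sigma$ kills $[B,\operatorname{End}_{\mathcal C}(Y)]$.

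Now let $z=\sum_{\mathbf x} w_{\mathbf x}\in\ker\kappa_r$, and put $f=\bigoplus_{\mathbf x} F(w_{\mathbf x})$. By (4), $f$ satisfies the hypothesis of Proposition 4.1. Hence $z=\sigma(f)=0$.

**General rings.** Let $R_0=\mathbb Z[\hat q^{\pm1},1/[m]!]$. The module $Z_r$ and the map $\kappa_r$ commute with base change. Over $R_0$, the module $Z_r$ is finitely generated by Lemma 3.1. So $\kappa_r$ lands in a finitely generated free direct summand $L$ of $\mathcal O^{\otimes g}$.

Localize at a maximal ideal $\mathfrak m$ of $R_0$, and choose a surjection $L'\to (Z_r)_{\mathfrak m}$ from a free module of minimal rank. The residue field is finite, hence perfect. By the previous case, the composite $L'\to L_{\mathfrak m}$ is injective modulo $\mathfrak m$. It therefore has an invertible maximal minor and is split injective. Hence $L'\cong(Z_r)_{\mathfrak m}$, and $\kappa_r$ is split injective at $\mathfrak m$.

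It follows that over $R_0$ the map $\kappa_r:Z_r\to L$ is injective with projective cokernel. So it splits, and it remains injective over every $R_0$-algebra $R$. ∎

## 6. Construction of the Frobenius homomorphism

By (K2) and (K3), for every $\hat\omega$ and all $z'\in\mathscr S_{\hat\eta}(J)$ and $z\in\mathscr S_{\hat\omega}(J)$, we have
$$\Phi(\iota z')=\iota z\iff\Phi^{\mathcal O}(\Theta z')=\Theta z. \tag{5}$$
Indeed, applying the injective map $\Theta'$ to the left equation gives $\jmath$ applied to the right equation. Also, by (2),
$$\Theta(\operatorname{cl}w)=\operatorname{tr}\big(F(w)u^x\big)\qquad\text{for }w\in\operatorname{End}_{\mathcal W}(x). \tag{6}$$

Assume $(*)$ for the rest of this section. Since $\eta=\pm1$, Theorem B(1) applies at both $\hat\eta$ and $\hat\omega$. For a stated framed tangle $L$, let $\tau(L)$ be the skein at $\hat\omega$ described in Theorem A(1).

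**Step 1: essentially marked manifolds.** By (6) and (R3), $\Theta(\mathbf e_k)=D_k$ for every $k$. For $k>m$ this uses $(\Lambda^{n-k})^*\cong\Lambda^k$. Since $\Theta$ is injective, $\mathbf e_k$ agrees with the element $\mathbf a_k$ of [KLW, §7] whenever the latter is defined.

Now (K4) and (5) give
$$\Phi(\iota\mathbf e_k)=\iota\mathbf p_k. \tag{7}$$

Let $L$ be a stated tangle in an essentially marked manifold. Join its knot components to $\mathcal N$ by disjoint paths. A neighbourhood of $L$ and these paths is a disjoint union of thickened bigons and copies of $(J,\beta)$. By the formula on arcs in (K3), $\Phi$ on a disjoint union is the tensor product of the maps for the components. The core of $J$ is $\mathbf e_1$, so (7) and naturality give $\Phi(L)=\tau(L)$.

**Step 2: unmarked handlebodies.** Suppose that links $L_i$ satisfy $\sum a_iL_i=0$ in $\mathscr S_{\hat\eta}(H)$. Add a marking to $H$. By Step 1,
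$$\iota\Big(\sum a_i\tau(L_i)\Big)=\Phi\Big(\iota\sum a_iL_i\Big)=0.$$
Theorem B(1) gives $\sum a_i\tau(L_i)=0$. So $\tau$ defines a linear map $\Phi_H$.

Taking tensor products defines $\Phi_U$ for every finite disjoint union $U$ of handlebodies. These maps commute with embeddings, because links span and $\tau$ commutes with embeddings.

**Step 3: unmarked manifolds.** Given a web $w\subset M$, choose a disjoint union of handlebodies $U\subset M$ whose interior contains $w$. Define $\Phi(w)$ to be the image of $\Phi_U(w)$ in $\mathscr S_{\hat\omega}(M)$.

* Any two choices of $U$ contain a common regular neighbourhood of $w$. By Step 2, they give the same value.
* An isotopy of $w$ can be divided into short isotopies, each inside one such $U$. So $\Phi(w)$ is isotopy invariant.
* The webs in a skein relation agree outside a ball. A regular neighbourhood $U$ of the ball and these webs is a disjoint union of handlebodies. The relation holds in $\mathscr S_{\hat\eta}(U)$, so $\Phi$ respects it.

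Thus $\Phi$ is well defined on $\mathscr S_{\hat\eta}(M)$, and it equals $\tau$ on links.

For a general marked manifold, take the tensor product over its components. Then $\Phi=\tau$ on all stated tangles, so $\Phi$ commutes with embeddings. By (7) and the injectivity of $\iota$, we have $\Phi(\mathbf e_k)=\mathbf p_k$. This proves existence and property (1).

**Uniqueness.** Every stated tangle lies in an embedded marked manifold whose components are either essentially marked or unmarked handlebodies. Adding markings to these handlebodies is injective on skein modules. So naturality determines $\Phi$ from the maps of (K3).

**Property (2).** By (K3), we may assume that $M$ is connected and unmarked. Let $\Theta$ now denote cutting along a given disc. The cut manifold is essentially marked.

Add a marking $\gamma\subset\partial M$ beside the boundary of the disc. Write $\iota$ and $\iota'$ for the maps that add $\gamma$ before and after cutting. The map $\iota'$ is injective, because joining $\gamma$ to the adjacent new marking to form one interval gives a left inverse. By naturality and (K3),
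$$\iota'\Theta\Phi=\Theta\Phi\iota=\Phi\Theta\iota=\iota'\Phi\Theta .$$
Hence $\Theta\Phi=\Phi\Theta$.

**Property (3).** The operation $\tau$ commutes with stacking, so $\Phi$ is multiplicative. For a connected surface with boundary, injectivity is part of (K3). For a connected punctured surface without boundary, we have $\iota\Phi=\Phi\iota$. The right side is injective by Theorem B(1) at $\hat\eta$ and (K3).

**Property (4).** By (K3), only connected surfaces without boundary remain. Cut along an edge of the triangulation. The quantum trace intertwines this cutting map with an injective monomial map of quantum tori, and that map commutes with $x_v\mapsto x_v^N$ [KLW, §§5–6]. Now apply property (2), and (K3) for the cut surface. ∎

## 7. The condition is necessary

Suppose that $R=\mathbb C$ and $[m]!=0$. Then $\hat q=\hat\omega$ is a root of unity with $2\le N\le m$, so $2N\le n$.

For $t=(t_1,\dots,t_n)$ with product 1, let $\operatorname{ev}_t:\mathcal O\to\mathbb C$ be the algebra map $u_{ij}\mapsto\delta_{ij}t_i$. Put $\zeta=\omega^2$. For $s\in\mathbb C^\times$, put
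$$t(s)=\big(s,\,s\zeta,\dots,s\zeta^{N-1},\ s^{-1},\,s^{-1}\zeta^{-1},\dots,s^{-1}\zeta^{1-N},\ 1,\dots,1\big).$$

**Lemma 7.1.** *For every $z\in\mathscr S_{\hat\omega}(J)$, the number $\operatorname{ev}_{t(s)}\Theta(z)$ is independent of $s$.*

*Proof.* Since links span, $\mathscr S_{\hat\omega}(J)$ is a quotient of the HOMFLYPT skein algebra of the annulus. By Turaev's theorem [Tu], it is generated as an algebra by the closures of $w_r=b_1\cdots b_{r-1}\in\mathsf H_r$, for $r\geq1$, and by their orientation reverses. The reverses are the closures of the dual morphisms $w_r^*$.

Put $\chi_r(t)=\operatorname{ev}_t\Theta(\operatorname{cl}w_r)$. The map $F(w_r^*)$ is the transpose of $F(w_r)$, acting on the dual comodule. So by (6), the corresponding value for $w_r^*$ is $\chi_r(t^{-1})$.

We compute $\chi_r$ as in [Ra]. Only $b_{r-1}$ acts on the last tensor factor. By (1) and induction, the diagonal entry of $F(w_r)$ at $v_{i_1}\otimes\dots\otimes v_{i_r}$ is a product over consecutive pairs of indices. The factor is $\omega$ if $i_k=i_{k+1}$, is $\omega-\omega^{-1}$ if $i_k<i_{k+1}$, and is zero otherwise. Summing gives
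$$1+(\omega-\omega^{-1})\sum_{r\ge1}\chi_r(t)X^r=\prod_{i=1}^n\frac{1-\omega^{-1}t_iX}{1-\omega t_iX}.$$
A full orbit $c,c\zeta,\dots,c\zeta^{N-1}$ contributes
$$\frac{1-\omega^{-N}c^NX^N}{1-\omega^Nc^NX^N}=1$$
to this product. Since $\omega\ne\omega^{-1}$, both $\chi_r(t(s))$ and $\chi_r(t(s)^{-1})$ are independent of $s$. ∎

**End of the proof of Theorem A.** Suppose that a natural extension of $\Phi$ exists. Let $z\in\mathscr S_{\hat\omega}(J)$ be the image of the core. By (5), $\Theta(z)=\sum_iu_{ii}^N$. Then
$$\operatorname{ev}_{t(s)}\Theta(z)=N(s^N+s^{-N})+n-2N,$$
which contradicts Lemma 7.1. ∎

The same argument shows that, when $(*)$ fails, the image of the core under the stated Frobenius map of $(J,\beta)$ is not a linear combination of closed webs. So $(*)$ is also the optimal hypothesis for the threading theorem of [KLW].

**Proof of Theorem B(2).** We show that $\operatorname{cl}(y_N)$ is a nonzero element of $\ker\Theta\subset\mathscr S_{\hat\omega}(J)$.

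Let $R_1$ be the localization of $\mathbb C[\hat q]$ at the prime $(\hbar)$, where $\hbar=\hat q-\hat\omega$. Over its fraction field, (6) and (R3) give
$$\Theta(\operatorname{cl}y_N)=c_ND_N.$$
This identity also holds over $R_1$, because $\mathcal O$ is free. The scalar $c_N$ has a simple zero at $\hat\omega$. In particular, $\operatorname{cl}(y_N)$ lies in $\ker\Theta$ at $\hat\omega$.

Suppose that $\operatorname{cl}(y_N)=0$ at $\hat\omega$. Then $\operatorname{cl}(y_N)=\hbar z$ for some $z\in\mathscr S(J;R_1)$, and so $\Theta(z)=(c_N/\hbar)D_N$. The factor $c_N/\hbar$ is a unit. Reducing modulo $\hbar$ shows that $D_N\in\Theta(\mathscr S_{\hat\omega}(J))$.

But $(-1)^N\operatorname{ev}_{t(s)}D_N$ is the coefficient of $X^N$ in
$$(1-s^NX^N)(1-s^{-N}X^N)(1-X)^{n-2N},$$
and this depends on $s$. That contradicts Lemma 7.1. By (K2), $\operatorname{cl}(y_N)$ is therefore a nonzero element of the kernel of $\iota$ for $(J,\beta)$.

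Finally, let $H$ have positive genus. Embed $(J,\beta)$ in $(H,\mathcal N)$ around the first handle. Filling the other handles with 2-handles gives a left inverse to $\mathscr S(J)\to\mathscr S(H)$. So the image of $\operatorname{cl}(y_N)$ is nonzero in $\mathscr S_{\hat\omega}(H)$, while it is zero in $\mathscr S_{\hat\omega}(H,\mathcal N)$. ∎

## 8. Proof of Theorem C

In this section $\mathcal C$ is the ribbon category of finite-dimensional weight modules of Lusztig's quantum group, over $\mathbb C$, and $\mathcal T\subset\mathcal C$ is its subcategory of tilting modules. Ribbon functors induce maps of skein modules that commute with embeddings.

The bounded homotopy category $K^b(\mathcal T)$ is a ribbon category, with the Koszul sign in the braiding and the termwise twist. The next lemma is a version of the Hopf trace formula.

**Lemma 8.1.** *There is a natural map $\mathrm{Sk}_{K^b(\mathcal T)}(M)\to\mathrm{Sk}_{\mathcal T}(M)$ that replaces each colour $X^\bullet$ of a link by $\sum_j(-1)^jX^j$.*

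*Proof.* We may assume that $M$ is connected. Start with a graph coloured by bounded complexes and chain maps. Forget the differentials, and expand each edge colour into its homogeneous components.

Each term is a $\mathcal T$-coloured graph together with a colouring by graded lines. Graded lines, with the Koszul sign and trivial twist, form a symmetric category. So the second colouring has a scalar value that does not depend on the embedding. Multiply the $\mathcal T$-coloured graph by this scalar, and sum over all terms. Evaluation in a cube is the tensor product of the two evaluations, so this operation $\chi$ respects skein relations. It has the stated effect on links.

It remains to show that $\chi$ kills every graph with a null-homotopic coupon. Put an identity coupon on each loop, and merge all coupons inside one ball. The graph becomes the closure, along $g$ strands in $M$, of a null-homotopic map
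$$f=dh+hd\in\operatorname{End}(X_1^\bullet\otimes\dots\otimes X_g^\bullet).$$
Index blocks by multidegrees $\mathbf j$, with total degree $|\mathbf j|$. Then
$$\chi(\operatorname{cl}f)=\sum_{\mathbf j}(-1)^{|\mathbf j|}\operatorname{cl}(f_{\mathbf{jj}})=\sum_{|\mathbf j|=|\mathbf k|+1}(-1)^{|\mathbf j|}\big(\operatorname{cl}(d_{\mathbf{jk}}h_{\mathbf{kj}})-\operatorname{cl}(h_{\mathbf{kj}}d_{\mathbf{jk}})\big).$$
Each nonzero $d_{\mathbf{jk}}$ acts, up to sign, on a single tensor factor. It can therefore be slid around the corresponding strand, and every difference in the sum vanishes. ∎

The natural functor $K^b(\mathcal T)\to D^b(\mathcal C)$ is an equivalence [BBM, §1.5]. It is monoidal and preserves braidings and twists. We thus obtain a ribbon functor $\mathcal C\to K^b(\mathcal T)$, which sends a module to a quasi-isomorphic complex of tilting modules. By Lemma 8.1, there is a natural map
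$$\mathrm{Sk}_{\mathcal C}(M)\to\mathrm{Sk}_{\mathcal T}(M). \tag{8}$$
It replaces each colour of a link by the unique integer combination of indecomposable tilting modules with the same character.

**Part (1).** Give $\mathcal C$ the ribbon structure for which $F$ is a ribbon functor [LS]. The braiding comes from the co-$R$-form. The twist acts on a simple module of highest weight $\lambda$ by $(-1)^{(\lambda,2\rho)}q^{(\lambda,\lambda+2\rho)}$.

By (K3), $\Phi^{\mathcal O}$ induces an exact braided monoidal functor $\mathrm{Fr}:\mathcal C_{\hat\eta}\to\mathcal C_{\hat\omega}$, which multiplies weights by $N$. The module $\mathrm{Fr}(V)$ is simple of highest weight $N\varpi_1$. Its twist is
$$(-\omega)^{N(n-1)}\eta^{(n-1)/n}=(-\eta)^{n-1}\eta^{(n-1)/n},$$
which is the twist of $V$ at $\hat\eta$. Here we used $(-\omega)^N=-\eta$. For odd $N$ this holds because $\omega^N=\pm1$. For even $N$ it holds because $\omega^N=-1$ and $\eta=1$.

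Every comodule is a subquotient of a sum of tensor powers of $V$, so $\mathrm{Fr}$ preserves all twists. The required map is the composite
$$\mathscr S_{\hat\eta}(M)\xrightarrow{F}\mathrm{Sk}_{\mathcal C_{\hat\eta}}(M)\xrightarrow{\mathrm{Fr}}\mathrm{Sk}_{\mathcal C_{\hat\omega}}(M)\xrightarrow{(8)}\mathrm{Sk}_{\mathcal T}(M).$$
The character of $\mathrm{Fr}(V)$ is $\sum t_i^N=P_1(e_1,\dots,e_{n-1})$. This gives the threading formula.

**Part (2).** Under the stated assumptions, pull-back along Lusztig's quantum Frobenius is a tensor functor $\operatorname{Rep}G\to\mathcal C$ that multiplies weights by $\ell$ [Lu, Chapter 35]. On its image, the quasi-$R$-matrix acts trivially. The scalars $q^{(\ell\lambda,\ell\mu)}$ and $q^{(\ell\lambda,\ell\lambda+2\rho)}$ equal 1. So this functor is ribbon, and composing the induced map with (8) proves the claim. ∎
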